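\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}
\usepackage[capitalize,noabbrev]{cleveref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\ETF}{ETF}

\title{On a second gap for equiangular tight frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for $d\geq12$, there is no equiangular tight frame of $N$ vectors in $\mathbb C^d$ with $d^2-d-\sqrt d<N<d^2-d$, except possibly for one value of $N$ when $d$ is a product of two consecutive integers.
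This follows from a completion theorem: if an equiangular tight frame in $\mathbb C^d$ has $d^2+1-r$ vectors and $1<r<4d/3$, then exactly $r$ lines are unbiased to it, and they form an equiangular tight frame.
We obtain these lines from the common eigenvectors of commuting multiplication operators.
\end{abstract}

\maketitle

\section{Introduction}

An equiangular tight frame is a finite family of unit vectors in which any two members make the same angle and whose rank-one projections sum to a scalar matrix.
We write $\ETF(d,N)$ for such a family of $N$ vectors in $\mathbb C^d$.
These are exactly the configurations attaining the Welch bound \cite{Welch1974}, and hence they are optimal packings in complex projective space \cite{StrohmerHeath2003}.
The main open problem about them is to determine the pairs $(d,N)$ for which an $\ETF(d,N)$ exists \cite{FickusMixon2015}.

Many constructions are known, but there are very few nonexistence results.
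Gerzon's bound states that $N\leq d^2$ \cite{LemmensSeidel1973}, and the case of equality is the subject of Zauner's conjecture \cite{Zauner1999}.
Sz\"oll\H{o}si \cite{Szollosi2014} excluded $(d,N)=(3,8)$ by a Gr\"obner basis computation.
Recently, Fickus, Jasper, and Mixon \cite[Theorem~1]{FickusJasperMixon2026} proved that no $\ETF(d,N)$ satisfies
\begin{equation}
  d^2-d+1<N<d^2.
  \label{eq:first-gap}
\end{equation}
They call this interval the Singer--Zauner gap, since the difference sets of Singer \cite{Singer1938} give an $\ETF(d,d^2-d+1)$ whenever $d-1$ is a prime power.
Each of these conditions can also be applied to the Naimark complement, which is an $\ETF(N-d,N)$.
To our knowledge, no other necessary condition is known; see \cite[Section~1]{FickusJasperMixon2026}.
In particular, no pair with $2d\leq N\leq d^2-d+1$ has been excluded.

Equiangular tight frames are also related to mutually unbiased bases.
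Fickus and Mayo \cite{FickusMayo2021} introduced mutually unbiased equiangular tight frames, and more general unbiased frames are studied in \cite{CaroPerezGonzalezAvellaGoyeneche2021}.
For example, a Singer frame is unbiased to the standard basis, and the two together form a weighted projective $2$-design \cite{BodmannHaas2016}.
Weiner \cite{Weiner2013} proved that any $d$ mutually unbiased bases of $\mathbb C^d$ can be completed by one further basis, in analogy with the completion of finite nets \cite{Bruck1963}.

In this paper, we study the existence problem below the Singer size by means of completion.

We first consider pairwise unbiased equiangular tight frames of sizes $N_1,\ldots,N_m$ in $\mathbb C^d$, and put $r:=d^2-\sum_k(N_k-1)$.
We prove that, if $1<r<4d/3$, then the lines unbiased to all of them form an $\ETF(d,r)$ (\cref{thm:completion}).
The case $r<d$, $m=1$ recovers \eqref{eq:first-gap}, and the case of $d$ bases, in which $r=d$, is Weiner's theorem.
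Our results concern the range $d<r<4d/3$, where the missing vectors are linearly dependent.
The strict inequality $r<4d/3$ cannot be relaxed when $d=3$ (\cref{rem:sharpness}).

We next apply this theorem to a single frame.
It turns a frame with almost $d^2$ vectors into a frame with slightly more than $d$ vectors, whose Naimark complement lies in a space of small dimension.
As a consequence, for $d\geq12$, there is no $\ETF(d,N)$ with
\[
  d^2-d-\sqrt d<N<d^2-d,
\]
except possibly for one value of $N$ when $d$ is a product of two consecutive integers (\cref{thm:second-gap}).
Thus about $\sqrt d$ further sizes are excluded in every large dimension.
The first pair that we exclude is $(7,41)$.
We do not decide the size $N=d^2-d$, which separates this gap from the Singer size.

Our method is adapted from the proof by Baladram, Misawa, and Munemasa \cite[Section~5]{BaladramMisawaMunemasa2026} that the tight $4$-design in the real Grassmannian $G_{2,4}$ is unique.
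There, a regular simplex yields an orthonormal basis made from products of coordinates.
In this basis, multiplication by a ratio of two coordinates is a symmetric matrix with only one unknown corner block, and its eigenvalues determine the points.
In our problem, the points are not known to exist.
A regular simplex nevertheless yields a space that behaves like the span of the products of their coordinates.
We define multiplication by ratios directly on this space, prove that the resulting operators commute, and construct the points from their common eigenvectors.

Three other ideas should be credited.
The passage to an orthogonal complement in the space of Hermitian matrices follows Weiner \cite{Weiner2013}.
The choice of a vector of maximal rank comes from Moore's theory of flat bilinear forms \cite{Moore1977}.
Simultaneous diagonalization is a standard way to find rank-one decompositions, for instance of quantum states of low rank \cite{HorodeckiLewensteinVidalCirac2000}.
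In that setting, the ratio $4/3$ also occurs in Koiran's uniqueness theorem for commuting extensions \cite{Koiran2024}, where the existence of an extension is assumed.

In \cref{sec:tensor-identity}, we attach a family of Hermitian matrices to a system of unbiased frames.
In \cref{sec:multiplication}, we use multiplication operators to find a matrix of rank one in the span of such a family.
The completion theorem is proved in \cref{sec:completion}, and the nonexistence results are derived in \cref{sec:second-gap}.

\section{A tensor identity}
\label{sec:tensor-identity}

For complex vectors, write $\langle x,y\rangle:=x^*y$.
Let $I_n$ and $J_n$ denote the identity and all-ones matrices of order $n$.
Let $\Herm(d)$ be the real vector space of Hermitian $d\times d$ matrices, with inner product $\tr(AB)$.
Spans of Hermitian matrices are always taken over $\mathbb R$.
Let $F$ be the operator on $\mathbb C^d\otimes\mathbb C^d$ given by $F(p\otimes q):=q\otimes p$.
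We use the standard identities $\tr((A\otimes B)F)=\tr(AB)$ and
\begin{equation}
  \sum_{a=1}^{d^2}E_a\otimes E_a=F,
  \label{eq:flip}
\end{equation}
where $E_1,\ldots,E_{d^2}$ is any orthonormal basis of $\Herm(d)$.

\begin{definition}
\label[definition]{def:etf}
Let $d\geq2$.
A nonempty family $X$ of $N$ unit vectors in $\mathbb C^d$ is an \emph{equiangular tight frame}, or an $\ETF(d,N)$, if $\sum_{x\in X}xx^*=(N/d)I_d$ and $|\langle x,y\rangle|$ takes the same value for all pairs of distinct members.
A unit vector $w$ is \emph{unbiased} to $X$ if $|\langle w,x\rangle|^2=1/d$ for every $x\in X$.
Two frames are \emph{unbiased} if every vector of one is unbiased to the other.
The \emph{deficiency} of pairwise unbiased equiangular tight frames $X_1,\ldots,X_m$ of sizes $N_1,\ldots,N_m$ is
\[
  r:=d^2-\sum_{k=1}^m(N_k-1).
\]
\end{definition}

An $\ETF(d,N)$ has $N\geq d$, and the case $N=d$ is that of an orthonormal basis.
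Taking the trace of the square of $\sum_xxx^*$ gives, for distinct members $x$ and $y$,
\begin{equation}
  |\langle x,y\rangle|^2=\frac{N-d}{d(N-1)}.
  \label{eq:welch}
\end{equation}

\begin{definition}
\label[definition]{def:flat}
A family $(A_1,\ldots,A_r)$ in $\Herm(d)$ is \emph{flat} if
\begin{equation}
  \sum_{a=1}^rA_ap\otimes A_aq=\sum_{a=1}^rA_aq\otimes A_ap
  \qquad(p,q\in\mathbb C^d).
  \label{eq:flat}
\end{equation}
Its \emph{support} is the sum of the images of the $A_a$, that is, the orthogonal complement of their common kernel.
A \emph{rotation} of the family is a family of the form $B_a=\sum_bO_{ab}A_b$, where $O$ is a real orthogonal matrix of order $r$.
\end{definition}

Equation \eqref{eq:flat} says that $\sum_aA_a\otimes A_a$ vanishes on antisymmetric tensors.
A rotation changes neither $\sum_aA_a\otimes A_a$ nor the span.
Thus it preserves flatness, the support, and linear independence.
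A single matrix $ww^*$ is a flat family, so deleting a member of this form from a flat family leaves a flat family.

\begin{lemma}
\label[lemma]{lem:complement}
Let $X_1,\ldots,X_m$ be pairwise unbiased equiangular tight frames in $\mathbb C^d$ with deficiency $r$.
Then $r\geq1$.
Suppose $r\geq2$, and put
\[
  \alpha:=\frac{r-d}{d(r-1)}.
\]
Then there is a linearly independent flat family $(A_1,\ldots,A_r)$ with support $\mathbb C^d$ such that
\begin{equation}
  \tr(A_aA_b)=\delta_{ab}+\alpha\tr(A_a)\tr(A_b)
  \qquad(1\leq a,b\leq r)
  \label{eq:gram}
\end{equation}
and
\begin{equation}
  \sum_{a=1}^r\tr(A_a)A_a=\frac{r-1}{d-1}I_d.
  \label{eq:tightness}
\end{equation}
Moreover, a unit vector $w$ is unbiased to every $X_k$ if and only if $ww^*$ lies in the span of $A_1,\ldots,A_r$.
\end{lemma}

\begin{proof}
For a unit vector $x$, put $Z_x:=xx^*-I_d/d$.
Then $\tr Z_x=0$ and $\tr(Z_xZ_y)=|\langle x,y\rangle|^2-1/d$.
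Let $\mathcal S_k$ be the span of $\{Z_x:x\in X_k\}$.
Since the frames are pairwise unbiased, the spaces $\mathbb RI_d,\mathcal S_1,\ldots,\mathcal S_m$ are mutually orthogonal.
By \eqref{eq:welch}, the Gram matrix of $(Z_x)_{x\in X_k}$ is that of a regular simplex, namely
\[
  \lambda_k\left(I_{N_k}-\frac1{N_k}J_{N_k}\right),
  \qquad
  \lambda_k:=\frac{N_k(d-1)}{d(N_k-1)}.
\]
This matrix is $\lambda_k$ times a projection of rank $N_k-1$.
Hence $\dim\mathcal S_k=N_k-1$, and the sum of $E\otimes E$ over an orthonormal basis of $\mathcal S_k$ equals
\begin{equation}
  \frac1{\lambda_k}\sum_{x\in X_k}Z_x\otimes Z_x
  =\frac1{\lambda_k}\sum_{x\in X_k}xx^*\otimes xx^*-\frac{N_k-1}{d(d-1)}I_{d^2}.
  \label{eq:simplex-tensor}
\end{equation}
The orthogonal complement $\mathcal K$ of $\mathbb RI_d\oplus\mathcal S_1\oplus\cdots\oplus\mathcal S_m$ in $\Herm(d)$ has dimension $r-1$, so $r\geq1$.

Suppose $r\geq2$, and let $A_1,\ldots,A_{r-1}$ be an orthonormal basis of $\mathcal K$.
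On antisymmetric tensors, $F$ acts as $-1$ and $xx^*\otimes xx^*$ acts as $0$.
By \eqref{eq:flip} and \eqref{eq:simplex-tensor}, the operator $\sum_{a<r}A_a\otimes A_a$ therefore acts on antisymmetric tensors as the scalar
\[
  -1-\frac1d+\frac{d^2-r}{d(d-1)}=-\gamma,
  \qquad
  \gamma:=\frac{r-1}{d(d-1)}>0.
\]
Put $A_r:=\sqrt\gamma\,I_d$.
Then $(A_1,\ldots,A_r)$ is flat and linearly independent, and its support is $\mathbb C^d$.
Since $A_1,\ldots,A_{r-1}$ are traceless, \eqref{eq:tightness} holds, and \eqref{eq:gram} needs checking only for $a=b=r$.
In that case both sides equal $(r-1)/(d-1)$.

Finally, $w$ is unbiased to every $X_k$ if and only if $ww^*$ is orthogonal to every $\mathcal S_k$, that is, $ww^*\in\mathcal K\oplus\mathbb RI_d$.
\end{proof}

Equations \eqref{eq:gram} and \eqref{eq:tightness} are preserved by rotations, and \eqref{eq:gram} passes to subfamilies.
The next lemma extends the relative bound for equiangular lines \cite{LemmensSeidel1973} to flat families.

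\begin{lemma}
\label[lemma]{lem:relative-bound}
Let $(A_1,\ldots,A_{r_0})$ be a flat family with $r_0\geq1$ that satisfies \eqref{eq:gram} for some $\alpha<1$.
If its support has dimension $d_0$, then
\[
  r_0-d_0\leq\alpha d_0(r_0-1).
\]
\end{lemma}

\begin{proof}
Put $\tau:=\sum_a(\tr A_a)^2$.
Flatness gives $\sum_aA_a\otimes A_a=\sum_a(A_a\otimes A_a)F$, and taking traces gives $\tau=\sum_a\tr(A_a^2)$.
By \eqref{eq:gram}, we have $\tau=r_0+\alpha\tau$, so $\tau=r_0/(1-\alpha)>0$.

Put $S:=\sum_a\tr(A_a)A_a$.
Then $\rank S\leq d_0$ and $\tr S=\tau$, and \eqref{eq:gram} gives $\tr(S^2)=\tau+\alpha\tau^2$.
The Cauchy--Schwarz inequality for the nonzero eigenvalues of $S$ yields
\[
  \tau^2\leq d_0(\tau+\alpha\tau^2).
\]
Multiplying by $(1-\alpha)/\tau$, we obtain $r_0\leq d_0(1-\alpha)+\alpha d_0r_0$.
\end{proof}

\section{Multiplication operators}
\label{sec:multiplication}

\begin{theorem}
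\label[theorem]{thm:rank-one}
Let $(A_1,\ldots,A_r)$ be a flat family whose support has dimension $d\geq1$.
If $3r<4d$, then the span of $A_1,\ldots,A_r$ contains a matrix of rank one.
\end{theorem}

We first choose a vector $v$ and a real subspace $D$ containing it, with the properties in \cref{lem:real-subspace}.
For each $p\in D$, \cref{lem:multiplication} gives a symmetric operator $T_p$ that plays the role of multiplication by $p/v$.
Diagonalizing these operators gives a rotation of the family in which every member has rank at most one on $D$.
A dimension count then shows that some member has rank one on the whole space.

Throughout this section, we regard the $A_a$ as operators on their support $V$.
Thus $\dim_{\mathbb C}V=d$, and the $A_a$ have no common kernel in $V$.
For $\xi,\eta\in\mathbb C^r$, write $\xi\cdot\eta:=\sum_a\xi_a\eta_a$, without complex conjugation.
Define
\[
  \beta(p,q):=\bigl(\langle p,A_aq\rangle\bigr)_{a=1}^r\in\mathbb C^r
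  \qquad(p,q\in V).
\]
This map is conjugate-linear in $p$ and linear in $q$, and $\beta(q,p)=\overline{\beta(p,q)}$.
Equation \eqref{eq:flat} is equivalent to
\begin{equation}
  \beta(p,q)\cdot\beta(p',q')=\beta(p,q')\cdot\beta(p',q)
  \qquad(p,p',q,q'\in V).
  \label{eq:exchange}
\end{equation}
Hence the left-hand side is symmetric in $q,q'$ and also in $p,p'$.

For $u\in V$, define a real-linear map
\[
  \Lambda_u:V\longrightarrow\mathbb R^r,
  \qquad
  q\longmapsto\operatorname{Im}\beta(u,q).
\]
Choose $v\in V$ for which the rank $s$ of $\Lambda_v$ is as large as possible, and put
\[
  L:=\Lambda_v(V),
  \qquad
  D:=\ker\Lambda_v=\{p\in V:\beta(v,p)=\beta(p,v)\}.
\]
Then $v\in D$, $s\leq r$, and
\begin{equation}
  \dim_{\mathbb R}D=2d-s.
  \label{eq:dimension-D}
\end{equation}
Since $\operatorname{Re}\beta(u,q)=\Lambda_u(\mathrm iq)$, the complexification $L_{\mathbb C}\subset\mathbb C^r$ of $L$ is spanned by the vectors $\beta(v,q)$ and $\beta(q,v)$ with $q\in V$.

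The following case explains the construction.
Suppose $A_a=w_aw_a^*$ and $\langle w_a,v\rangle\neq0$ for every $a$.
Then $D$ consists of the vectors $p$ for which all the ratios $\langle w_a,p\rangle/\langle w_a,v\rangle$ are real, and coordinatewise multiplication by these ratios sends $\beta(v,q)$ to $\beta(p,q)$.
We show that such an operator exists for every flat family.

\begin{lemma}
\label[lemma]{lem:real-subspace}
For $p,p'\in D$ and $q\in V$, we have
\[
  \beta(p,q)\in L_{\mathbb C},
  \qquad
  \beta(p,p')=\beta(p',p).
\]
\end{lemma}

\begin{proof}
Choose $q_1,\ldots,q_s\in V$ such that $\Lambda_v(q_1),\ldots,\Lambda_v(q_s)$ is a basis of $L$.
For real $t\neq0$, we have $\Lambda_{v+tq}(p)=t\Lambda_q(p)$.
Thus the $s+1$ vectors
\[
  \Lambda_{v+tq}(q_1),\ \ldots,\ \Lambda_{v+tq}(q_s),\ \Lambda_q(p)
\]
lie in the image of $\Lambda_{v+tq}$, and they are linearly dependent by the choice of $v$.
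They remain linearly dependent in the limit $t\to0$, so $\Lambda_q(p)\in L$.
Hence $\operatorname{Im}\beta(p,q)=-\Lambda_q(p)\in L$.
Replacing $q$ by $\mathrm iq$ gives $\operatorname{Re}\beta(p,q)\in L$, which proves the first assertion.

By \eqref{eq:exchange} and $p'\in D$,
\[
  \beta(p,p')\cdot\beta(v,q)
  =\beta(v,p')\cdot\beta(p,q)
  =\beta(p',v)\cdot\beta(p,q).
\]
The last expression is symmetric in $p,p'$.
Therefore
\[
  \bigl(\beta(p,p')-\beta(p',p)\bigr)\cdot\beta(v,q)=0
  \qquad(q\in V).
\]
The first factor is $2\mathrm i\operatorname{Im}\beta(p,p')$, so the real vector $\operatorname{Im}\beta(p,p')$ is orthogonal to $L$.
It also lies in $L$ by the first assertion, and hence it is zero.
\end{proof}

\begin{lemma}
\label[lemma]{lem:multiplication}
There are pairwise commuting symmetric operators $T_p:L\to L$ $(p\in D)$, depending real-linearly on $p$, whose complex-linear extensions satisfy
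\begin{equation}
  T_p\beta(v,q)=\beta(p,q),
  \qquad
  T_p\beta(q,v)=\beta(q,p)
  \qquad(q\in V).
  \label{eq:multiplication}
\end{equation}
\end{lemma}

\begin{proof}
Let $p\in D$.
By \cref{lem:real-subspace}, the map $\Lambda_p$ takes values in $L$ and vanishes on $D=\ker\Lambda_v$.
Thus there is a unique linear map $T_p:L\to L$ with $T_p\Lambda_v=\Lambda_p$.
It depends real-linearly on $p$, and $T_v$ is the identity.
Applying $T_p\Lambda_v=\Lambda_p$ to $q$ and $\mathrm iq$ gives \eqref{eq:multiplication}.

We next prove that
\begin{equation}
  T_p\xi\cdot T_{p'}\eta=T_{p'}\xi\cdot T_p\eta
  \qquad(p,p'\in D,\ \xi,\eta\in L).
  \label{eq:commutation}
\end{equation}
First let $\xi=\beta(v,q)$.
For $\eta=\beta(v,q')$, the left-hand side is $\beta(p,q)\cdot\beta(p',q')$, which is symmetric in $p,p'$ by \eqref{eq:exchange}.
For $\eta=\beta(q',v)$, it is
\[
  \beta(p,q)\cdot\beta(q',p')=\beta(p,p')\cdot\beta(q',q),
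\]
which is symmetric in $p,p'$ by \cref{lem:real-subspace}.
The equality in \eqref{eq:commutation} therefore holds for $\xi=\beta(v,q)$ and every $\eta\in L_{\mathbb C}$.
Taking $\eta\in L$ and comparing imaginary parts proves \eqref{eq:commutation}.

Setting $p'=v$ in \eqref{eq:commutation} shows that $T_p$ is symmetric.
Equation \eqref{eq:commutation} then reads $T_{p'}T_p=T_pT_{p'}$.
\end{proof}

\begin{proof}[Proof of \cref{thm:rank-one}]
By \cref{lem:multiplication}, there are an orthonormal basis $\xi_1,\ldots,\xi_s$ of $L$ and real-linear functions $\chi_1,\ldots,\chi_s:D\to\mathbb R$ such that $T_p\xi_i=\chi_i(p)\xi_i$ for all $p\in D$.
Extend this basis to an orthonormal basis $\xi_1,\ldots,\xi_r$ of $\mathbb R^r$, and put
\[
  B_i:=\sum_{a=1}^r(\xi_i)_aA_a
  \qquad(1\leq i\leq r).
\]
Then $(B_1,\ldots,B_r)$ is a rotation of $(A_1,\ldots,A_r)$, and $\langle q,B_ip\rangle=\xi_i\cdot\beta(q,p)$.

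We first determine $B_i$ on $D$.
For $i\leq s$, put
\[
  w_i:=B_iv,
  \qquad
  c_i:=\langle v,B_iv\rangle\in\mathbb R.
\]
We have $w_i\neq0$, since otherwise $\xi_i\cdot\beta(q,v)=0$ for every $q$, and $\xi_i$ would be orthogonal to $L$.
For $p\in D$, $q\in V$, and $i\leq s$, \eqref{eq:multiplication} and the symmetry of $T_p$ give
\[
  \langle q,B_ip\rangle
  =\xi_i\cdot T_p\beta(q,v)
  =\chi_i(p)\langle q,w_i\rangle.
\]
For $i>s$, we have $\xi_i\cdot\beta(q,p)=0$ because $\beta(q,p)\in L_{\mathbb C}$.
Thus, for $p\in D$,
\begin{equation}
  B_ip=
  \begin{cases}
    \chi_i(p)w_i,&\text{if }i\leq s,\\
    0,&\text{if }i>s.
  \end{cases}
  \label{eq:action-on-D}
\end{equation}
Since the $B_i$ have no common kernel, the map $\chi:=(\chi_1,\ldots,\chi_s):D\to\mathbb R^s$ is injective.

We next apply flatness to the $B_i$.
For $p,p'\in D$ and $q,q'\in V$, it gives
\[
  \sum_{i=1}^r\langle p',B_ip\rangle\langle q',B_iq\rangle
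  =\sum_{i=1}^r\langle p',B_iq\rangle\langle q',B_ip\rangle.
\]
By \eqref{eq:action-on-D}, the terms with $i>s$ vanish, and for $i\leq s$ we have
\begin{align*}
  \langle p',B_ip\rangle&=\chi_i(p)\langle B_ip',v\rangle=\chi_i(p)\chi_i(p')c_i,\\
  \langle p',B_iq\rangle\langle q',B_ip\rangle&=\chi_i(p)\chi_i(p')\langle q',w_iw_i^*q\rangle.
\end{align*}
Put $C_i:=c_iB_i-w_iw_i^*$.
Since $q$ and $q'$ are arbitrary, we obtain
\begin{equation}
  \sum_{i=1}^s\chi_i(p)\chi_i(p')C_i=0
  \qquad(p,p'\in D).
  \label{eq:corner-relation}
\end{equation}

Suppose that $C_i\neq0$ for every $i\leq s$.
A real vector space is not a finite union of hyperplanes, so there is a Hermitian operator $H$ such that $h_i:=\tr(HC_i)$ is nonzero for every $i\leq s$.
By \eqref{eq:corner-relation}, the subspace $\chi(D)$ of $\mathbb R^s$ is totally isotropic for the nondegenerate bilinear form $\sum_ih_iy_iy_i'$.
Its dimension is therefore at most $s/2$.
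By \eqref{eq:dimension-D} and the injectivity of $\chi$, this gives $2(2d-s)\leq s$.
Hence $4d\leq3s\leq3r$, contrary to the hypothesis.

Thus $C_i=0$ for some $i\leq s$.
For this $i$, we have $c_iB_i=w_iw_i^*\neq0$, so $B_i$ has rank one.
\end{proof}

\section{Completion of unbiased frames}
\label{sec:completion}

\begin{theorem}
\label[theorem]{thm:completion}
Let $X_1,\ldots,X_m$ be pairwise unbiased equiangular tight frames in $\mathbb C^d$ whose deficiency satisfies $1<r<4d/3$.
Then $r\geq d$, and there is an $\ETF(d,r)$ that is unbiased to every $X_k$.
Every unit vector unbiased to all of $X_1,\ldots,X_m$ is a scalar multiple of a member of this frame.
\end{theorem}

We split off as many matrices of rank one as possible from the family in \cref{lem:complement}.
By \cref{thm:rank-one}, the remaining family, if nonempty, has many members compared with the dimension of its support.
This is incompatible with \cref{lem:relative-bound}.

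\begin{proof}
Put $e:=r-d$, so that $3e<d$.
Let $\alpha$ be as in \cref{lem:complement}, and note that $\alpha<1$.
Among the rotations of the family in that lemma, choose $(A_1,\ldots,A_r)$ with the largest possible number $t$ of members of rank one.
Permutations and sign changes are rotations, so we may assume that $A_i=w_iw_i^*$ for $i\leq t$.

We first prove that $t=r$.
Suppose $r_0:=r-t>0$.
The family $(A_{t+1},\ldots,A_r)$ is flat and satisfies \eqref{eq:gram}, and its support has dimension $d_0\geq1$.
Its span contains no matrix of rank one.
Otherwise, we could normalize the coefficient vector of such a matrix and complete it to an orthogonal matrix of order $r_0$, contrary to the maximality of $t$.
By \cref{thm:rank-one}, we have $3r_0\geq4d_0$.
Putting $e_0:=r_0-d_0$, we obtain
\[
  e_0\geq1,
  \qquad
  d_0\leq3e_0,
  \qquad
  r_0\leq4e_0.
\]
The whole family has support $\mathbb C^d$, so $d\leq t+d_0$, and hence $e_0\leq e$.
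In particular, $e\geq1$.
\Cref{lem:relative-bound} now gives
\[
  \alpha\geq\frac{e_0}{d_0(r_0-1)}
  \geq\frac1{3(4e_0-1)}
  \geq\frac1{3(4e-1)}.
\]
On the other hand, $d>3e$ gives
\[
  \alpha=\frac e{d(d+e-1)}<\frac e{3e(4e-1)}=\frac1{3(4e-1)}.
\]
This contradiction proves that $t=r$.

We next identify the frame.
The vectors $w_1,\ldots,w_r$ span $\mathbb C^d$, so $r\geq d$.
Put $u_i:=w_i/\lVert w_i\rVert$.
Equation \eqref{eq:gram} gives
\[
  \lVert w_i\rVert^4=\frac1{1-\alpha},
  \qquad
  |\langle u_i,u_j\rangle|^2=\alpha\quad(i\neq j).
\]
Equation \eqref{eq:tightness} then gives
\[
  \sum_{i=1}^ru_iu_i^*=(1-\alpha)\frac{r-1}{d-1}I_d=\frac rdI_d.
\]
Thus $(u_i)_{i=1}^r$ is an $\ETF(d,r)$.
It is unbiased to every $X_k$ by the last assertion of \cref{lem:complement}.

Finally, let $w$ be a unit vector unbiased to every $X_k$.
By \cref{lem:complement}, $ww^*$ is a real linear combination of the $u_iu_i^*$.
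Let $n$ be the number of nonzero coefficients, and write $ww^*=U\Delta U^*$.
Here the $n$ columns of $U$ are the corresponding $u_i$, and $\Delta$ is an invertible diagonal matrix.
Since $0\leq(n-1)\alpha\leq(r-1)\alpha=e/d<1/3$, the Gram matrix $G:=U^*U$ satisfies
\[
  \rank U\geq\frac{(\tr G)^2}{\tr(G^2)}=\frac n{1+(n-1)\alpha}>\frac{3n}4.
\]
Sylvester's rank inequality gives
\[
  1=\rank(U\Delta U^*)\geq2\rank U-n>\frac n2.
\]
Hence $n=1$, and $w$ is a scalar multiple of some $u_i$.
\end{proof}

\begin{remark}
\label[remark]{rem:sharpness}
The six diagonals of a regular icosahedron form a real $\ETF(3,6)$, whose deficiency is $r=4=4d/3$.
The six projections span the real symmetric matrices of order $3$.
If $w=a+\mathrm ib$ with $a,b\in\mathbb R^3$ were unbiased to this frame, we would therefore have $aa^{\mathsf T}+bb^{\mathsf T}=I_3/3$, which is impossible by comparing ranks.
Thus \cref{thm:completion} fails for $(d,r)=(3,4)$.
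Moreover, the family given by \cref{lem:complement} has no matrix of rank one in its span.
Placing copies of it on mutually orthogonal subspaces shows that \cref{thm:rank-one} is sharp for every $d$ divisible by $3$.
\end{remark}

\section{A second gap}
\label{sec:second-gap}

We now take $m=1$, so that an $\ETF(d,N)$ has deficiency $r=d^2+1-N$.
We use two known facts.
First, for $d\geq2$, every $\ETF(d,N)$ satisfies
\begin{equation}
  N\leq d^2-d+1
  \qquad\text{or}\qquad
  N=d^2
  \label{eq:known-bounds}
\end{equation}
by Gerzon's bound and \cite[Theorem~1]{FickusJasperMixon2026}.
This also follows from \cref{lem:complement} and \cref{thm:completion}, which exclude $r<1$ and $1<r<d$, respectively.

Second, let $G$ be the Gram matrix of an $\ETF(d,d+e)$ with $e\geq2$.
Then $dG/(d+e)$ is an orthogonal projection of rank $d$, so
\[
  \frac{d+e}eI_{d+e}-\frac deG
\]
is $(d+e)/e$ times an orthogonal projection of rank $e$.
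Its diagonal entries are $1$, and its other entries have a common absolute value.
It is therefore the Gram matrix of an $\ETF(e,d+e)$, called the \emph{Naimark complement}.

\begin{theorem}
\label[theorem]{thm:transfer}
Let $d$ and $e$ be integers with $e\geq2$ and $d>3e$.
If an $\ETF(d,d^2-d+1-e)$ exists, then an $\ETF(e,d+e)$ exists.
In particular,
\[
  d\leq(e-1)^2
  \qquad\text{or}\qquad
  d=e(e-1).
\]
\end{theorem}

\begin{proof}
The given frame has deficiency $r=d+e<4d/3$.
By \cref{thm:completion}, an $\ETF(d,d+e)$ exists, and its Naimark complement is an $\ETF(e,d+e)$.
Applying \eqref{eq:known-bounds} in dimension $e$ gives $d+e\leq e^2-e+1$ or $d+e=e^2$.
\end{proof}

\begin{theorem}
\label[theorem]{thm:second-gap}
Let $d\geq12$.
There is no $\ETF(d,N)$ with
\begin{equation}
  d^2-d-\sqrt d<N<d^2-d,
  \label{eq:second-gap}
\end{equation}
except possibly when $d=e(e-1)$ and $N=d^2-d+1-e$ for a positive integer $e$.
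\end{theorem}

\begin{proof}
Suppose that an $\ETF(d,N)$ satisfies \eqref{eq:second-gap}, and put $e:=d^2-d+1-N$.
Then $e\geq2$ and $d>(e-1)^2$.
Assume that $d\neq e(e-1)$.
By \cref{thm:transfer}, it suffices to prove that $d>3e$ to reach a contradiction.
If $e\leq3$, this follows from $d\geq12$.
If $e=4$, it follows from $d\geq12$ and $d\neq4\cdot3$.
If $e\geq5$, then $d\geq(e-1)^2+1>3e$.
\end{proof}

\subsection{Small dimensions}

\Cref{thm:transfer} also applies in some dimensions below $12$.
For example, taking $e=2$ shows that there is no $\ETF(d,d^2-d-1)$ for any $d\geq7$.
The following table lists the sizes that it excludes for $7\leq d\leq17$.
\begin{center}
\begin{tabular}{@{}ccl@{\qquad}ccl@{}}
\toprule
$d$ & $d^2-d+1$ & Excluded $N$ & $d$ & $d^2-d+1$ & Excluded $N$ \\
\midrule
$7$ & $43$ & $41$ & $13$ & $157$ & $153,154,155$ \\
$8$ & $57$ & $55$ & $14$ & $183$ & $179,180,181$ \\
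$9$ & $73$ & $71$ & $15$ & $211$ & $207,208,209$ \\
$10$ & $91$ & $88,89$ & $16$ & $241$ & $237,238,239$ \\
$11$ & $111$ & $108,109$ & $17$ & $273$ & $268,269,270,271$ \\
$12$ & $133$ & $130,131$ & & & \\
\bottomrule
\end{tabular}
\end{center}
For each excluded pair $(d,N)$, taking Naimark complements excludes $(N-d,N)$ as well.
\Cref{thm:transfer} can also be iterated.
For instance, an $\ETF(34,1116)$ would give an $\ETF(7,41)$, so it does not exist, although it lies outside \eqref{eq:second-gap}.

For $4\leq d\leq11$, the pairs satisfying \eqref{eq:second-gap} that our results do not decide are
\[
  \begin{gathered}
  (4,11),\quad(5,18),\quad(5,19),\quad(6,28),\quad(6,29),\\
  (7,40),\quad(8,54),\quad(9,70),\quad(10,87),\quad(11,107).
  \end{gathered}
\]
We also do not decide the exceptional size in \cref{thm:second-gap} or the size $N=d^2-d$.
In the latter case, \cref{thm:completion} shows for $d\geq4$ that the frame must be unbiased to an $\ETF(d,d+1)$, that is, to a regular simplex.

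\end{document}
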